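\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spin one and higher spin $p$-spin glasses:\\ a proof of the Gardner transition for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean field $p$-spin glass with spin one, with spin $j$, or with any finite symmetric set of spin values. For all large $p$ we prove from the Parisi formula that the glass phase has one step of replica symmetry breaking down to a single temperature $T_G$, and at no lower temperature. On an interval below $T_G$, of relative width independent of $p$, the symmetry breaking is full. We obtain $T_G$ with a relative error exponentially small in $p$. For spin one, $kT_G/J\sim A\,p^{3/2}2^{-p}/\sqrt\pi$ with $A\approx0.271$, which corrects the replica value $0.1076$.
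\end{abstract}

\section{Introduction}

The mean field glass of Ising spins with random $p$-spin couplings \cite{GM,Gardner} has two transitions when $p\ge3$. On cooling, the paramagnet freezes into a phase with one step of replica symmetry breaking (1RSB). At the Gardner temperature $T_G$ this phase gives way to full replica symmetry breaking (FRSB). The second transition also occurs in the mean field theory of structural glasses near jamming \cite{CKPUZ}.

For Ising spins this picture has been put on a rigorous basis. Talagrand \cite{Tal} obtained 1RSB properties for large $p$, and Zhou \cite{Z1,Z2} recently established both transitions for every $p\ge3$. FRSB in the Sherrington--Kirkpatrick model was proved by Zhou \cite{Z3} near the critical point and by Lopatto \cite{Lop} below it. These works deal with the one-site free energy $\ln\cosh x$, and \cite{Z1,Z2} make extensive use of its explicit form.

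Much less is known when a spin takes more than two values. The spin one model was solved by replicas at $p=\infty$ in \cite{Mot,ACN}. Schelkacheva and Tareyeva \cite{ST} examined the local stability of its 1RSB solution at large $p$ and reported
\begin{equation}\label{old}
kT_G/J=\frac{0.1076}{\sqrt\pi}\,\frac{p^{3/2}}{2^p}.
\end{equation}
A stability calculation does not show that the 1RSB solution is the equilibrium state above $T_G$, nor what replaces it below. The free energy is known rigorously \cite{Pan}, but it involves an additional maximization over the self-overlap. To our knowledge no 1RSB phase, Gardner transition or FRSB phase has been proved for such spins.

The goal of this paper is to prove all three, for every finite symmetric spin set and all large $p$, and to compute $T_G$. We have not found the asymptotics of $T_G$ proved even for Ising spins. The constant in \eqref{old} turns out to be too small by a factor of about $2.5$. In place of explicit one-site formulas we use two inequalities, Lemmas \ref{LI} and \ref{Lsq}, that hold for every spin set.

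In Section 2.1 we describe the model and state the theorem, and Section 2.2 collects the equilibrium conditions. Section 2.3 locates the order parameters for large $p$. The Gardner temperature is found in Section 2.4, and FRSB is proved in Section 2.5. Section 3 specializes the results to spin one and higher spins.

\section{The $p$-spin glass model with general spins}

\subsection{Main equations}

Let $\Sigma\subset[-1,1]$ be a set of $K<\infty$ points with $\Sigma=-\Sigma$ and $1\in\Sigma$. Spin $j$ corresponds to $\Sigma=\{-1,-1+1/j,\dots,1\}$. The Hamiltonian is
\[
H=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}S_{i_1}\cdots S_{i_p},\qquad S_1,\dots,S_N\in\Sigma ,
\]
with independent centred Gaussian couplings of variance $p!J^2/(2N^{p-1})$. Put
\[
\beta=\frac{J}{\sqrt2\,kT},\qquad \xi(s)=\beta^2s^p,\qquad \phi_D(x)=\ln\sum_{S\in\Sigma}e^{Sx+DS^2}.
\]
The order parameters are the self-overlap $w$ and a probability measure $\mu$ on $[0,w]$. We use the variable $r=\xi'(s)$, with inverse $s(r)$, and put $R=\xi'(w)$. We identify $\mu$ with its image on $[0,R]$ and write $\alpha(r)=\mu([0,r])$. Primes on functions of the field $x$ denote $x$-derivatives. Define
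\begin{gather}
\partial_r\Phi+\tfrac12(\Phi''+\alpha\Phi'^2)=0,\qquad \Phi(R,\cdot)=\phi_\lambda,\label{pde}\\
\cP(w,\mu,\lambda)=\Phi(0,0)-\lambda w-\frac12\int_0^R\alpha s\,dr.\notag
\end{gather}
For even $p$, Panchenko \cite[Theorems 1 and 2]{Pan} proved that
\begin{equation}\label{parisi}
\lim_{N\to\infty}\frac1N\E\ln\sum_{S\in\Sigma^N}e^{-H/kT}=\sup_{\min_\Sigma S^2\le w\le1}\ \inf_{\mu,\lambda}\cP(w,\mu,\lambda).
\end{equation}
We call $(w,\mu)$ an \emph{equilibrium pair} if $w$ attains the supremum and $\mu$ attains the infimum for some $\lambda$. Our analysis of this variational problem holds for both parities of $p$.

The spin set enters the answer through the function
\[
I(D)=\int_{-\infty}^\infty\phi_D''(x)^2\,dx .
\]

\begin{lemma}\label{LI}
Let $v=\phi_D''$. Then $\int v'^2\le\int v^3$ and $0<I(D)\le4/3$, with equality only for $K=2$. The function $I$ is nondecreasing, so the equation $DI(D)=1$ has exactly one root $D_*$, and $D_*\ge3/4$.
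\end{lemma}

\begin{proof}
The functions $v,v',v''$ are the second, third and fourth cumulants of the law proportional to $e^{Sx+DS^2}$. They decay exponentially in $|x|$, and $|v'|\le2v$. Apply the Cauchy--Schwarz inequality to the centred spin $\tilde S$ and to $\tilde S^2-v$. This gives Pearson's inequality $v'^2\le v(v''+2v^2)$, which is strict if $K>2$. Integrating and using $\int vv''=-\int v'^2$, we get $\int v'^2\le\int v^3$.

Next, $I\le\int(1-\phi_D'^2)\phi_D''=4/3$, strictly if $K>2$. Finally, $\partial_D\phi_D=v+\phi_D'^2$, so
\[
\frac{dI}{dD}=2\int v\,(v''+2v^2+2\phi_D'v')=2\Big(\int v^3-\int v'^2\Big)\ge0.\qedhere
\]
\end{proof}

\begin{theorem}
Fix $\Sigma$ and $T_0>0$ with $kT_0/J<\min\{1/(2\sqrt{\ln2}),\ \sqrt{\ln2}/\ln K\}$. There are $p_0,c,\delta>0$ such that for every $p\ge p_0$ equilibrium pairs exist at all $0<T\le T_0$, and there is a temperature
\begin{equation}\label{TG}
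\frac{kT_G}{J}=\frac{(p-1)\sqrt p}{4\sqrt\pi\,D_*\,2^p}\,\big(1+O(e^{-cp})\big)
\end{equation}
for which every equilibrium pair has the following properties.
\begin{enumerate}
\item[(a)] If $T_G\le T\le T_0$, then $\mu=m\delta_0+(1-m)\delta_q$ with $0<m<1$ and $0<q<w$.
\item[(b)] If $T<T_G$, the support of $\mu$ has at least three points.
\item[(c)] If $(1-\delta)T_G\le T<T_G$, the support is $\{0\}\cup[q,q']$ with $0<q<q'<w$, and there are no atoms in $(q,q')$. As $p\to\infty$ and $T/T_G\uparrow1$, the masses at $q$ and $q'$ tend to $x_*$ and $1-x_*$, where
\[
x_*=\frac{\int\phi_{D_*}'''^{\,2}\,dx}{2\int\phi_{D_*}''^{\,3}\,dx}\in(0,\tfrac12].
\]
\end{enumerate}
\end{theorem}

The rest of Section 2 is the proof. Put $b=\sqrt{2\ln2}$. The condition $T\le T_0$ reads $\beta\ge\beta_0$ with $\beta_0>\max\{b,(\ln K)/b\}$. Throughout, $p$ is large, $c$ and $C$ are positive constants depending only on $\Sigma$ and $T_0$, and $\eps$ stands for a bound $Ce^{-cp}$. The constants may change from line to line. We write $\cN$ for the standard normal distribution function.

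\subsection{Equilibrium conditions}

We use the standard theory of \eqref{pde} from \cite{AC1,AC2,JT}. It is written there for $\ln\cosh x$, but the following facts use only that the terminal function is even, smooth and strictly convex, with bounded derivatives. The solution is even and smooth in $x$, with $|\Phi'|<1$ and $\Phi''>0$. For bounded $R-r$ its $x$-derivatives are bounded uniformly in $\alpha$ and depend continuously on $\alpha\in L^1$. For a Brownian motion $B$,
\begin{equation}\label{control}
\Phi(0,0)=\max_{u}\E\Big[\phi_\lambda\Big(B_R+\int_0^R\alpha u\,dr\Big)-\frac12\int_0^R\alpha u^2dr\Big],
\end{equation}
where $u$ runs over bounded adapted processes. The optimal control is $u_r=\Phi'(r,X_r)$, where $dX=\alpha\Phi'\,dr+dB$ and $X_0=0$. On an interval where $\alpha=m$, the function $e^{m\Phi}$ solves the backward heat equation, and the transition law of $X$ is the Gaussian law reweighted by $e^{m\Phi}$ at the endpoint.

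From now on $\Phi$ and $X$ refer to $\lambda=0$, and expectations are taken along $X$. Put
\[
\Gamma(r)=\E\Phi'^2,\qquad f(r)=\int_0^r(\Gamma-s),\qquad \bar w=\E(\phi_0''+\phi_0'^2)(X_R)\le1 .
\]
It\^o's formula gives $d\Phi'=\Phi''dB$, $d\Phi''=-\alpha\Phi''^2dr+\Phi'''dB$ and $d\Phi'''=-3\alpha\Phi''\Phi'''dr+\Phi''''dB$. Hence
\begin{gather}
\Gamma'=\E\Phi''^2,\qquad \Gamma''=\E[\Phi'''^2-2\alpha\Phi''^3]\quad\text{a.e.},\label{G12}\\
\Gamma'''=\E[\Phi''''^2-12a\Phi''\Phi'''^2+6a^2\Phi''^4]\quad\text{on an interval where }\alpha=a,\label{G3}\\
\E\Phi''(r,X_r)=\E\phi_0''(X_R)+\int_r^R\alpha\Gamma'.\label{chi}
\end{gather}
Started from an arbitrary point $(r,x)$, the last identity gives $\Phi''\le1-\Phi'^2$. In particular $\Gamma'\le1-\Gamma$.

If $X_r=x>0$ and $B$ does not drop by $x/2$ during $[r,R]$, then $X_R\ge x/2$, because the drift points away from the origin. Since $\Phi'$ is a martingale along $X$, it follows that
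\begin{gather}
1-\Phi'(r,x)^2\le C\big(e^{-c|x|}+e^{-x^2/8(R-r)}\big),\label{tail}\\
|x|-C(1+\sqrt{R-r})\le\Phi(r,x)-\Phi(r,0)\le|x|.\label{growth}
\end{gather}

Let $\tilde\Phi$ be the solution for other data $(\tilde\alpha,\lambda)$. Then
\begin{equation}\label{convex}
\tilde\Phi(0,0)-\Phi(0,0)\ge\frac12\int_0^R(\tilde\alpha-\alpha)\Gamma\,dr+\lambda\bar w,
\end{equation}
with strict inequality unless $\tilde\alpha=\alpha$ a.e. This is the convexity argument of \cite{AC2,JT}. Use $u=\Phi'(r,X_r)$ in \eqref{control} for $\tilde\Phi$. The endpoint moves by $Z=\int(\tilde\alpha-\alpha)u\,dr$, and Jensen's inequality gives
\[
\phi_\lambda(X_R+Z)\ge\phi_0(X_R)+u_RZ+\lambda(\phi_0''+\phi_0'^2)(X_R),
\]
strictly if $Z\ne0$. It remains to note that $\E u_Ru_r=\Gamma(r)$ and $\operatorname{Var}Z=\int_0^R\big(\int_r^R(\tilde\alpha-\alpha)\big)^2\Gamma'\,dr$. The same proof applies to any starting point.

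At $\lambda=0$ the right side of \eqref{convex} is also the directional derivative in $\alpha$ \cite{AC1,JT}. We obtain the usual criterion.

\medskip\noindent\emph{Criterion. Among measures carried by a closed set $A\subset[0,R]$, the functional $\cP(w,\cdot,0)$ has a unique minimizer. A measure is this minimizer if and only if it is carried by the maximum points of its own function $f$ on $A$.}\medskip

For $A=[0,R]$ we denote the minimizer by $\mu_w$ and the minimum by $G(w)$, which is continuous in $w$. At support points of $\mu_w$ in $(0,R)$,
\begin{equation}\label{contact}
\Gamma=s,\qquad\Gamma'\le s' .
\end{equation}
If $R$ is a support point, then $\Gamma(R)\ge w$.

\subsection{Large $p$ solution. Location of the order parameters}

Put $\psi(w)=pw^{p-1}-(p-1)w^p$. This function increases to $\psi(1)=1$, and $\int_0^R(1-s)\,dr=\beta^2\psi(w)$. Take $\alpha=m\in(0,1]$ on $[0,R)$ and use $e^{m\phi_0(x)}\le\sum_Se^{mSx}$. This gives
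\begin{equation}\label{upper}
G(w)\le\frac1m\ln\sum_{S\in\Sigma}e^{-m^2R(1-S^2)/2}+\frac m2\beta^2\psi(w).
\end{equation}

\begin{lemma}\label{Lgap}
Let $1-w\le p^{-2}$. Then $\mu_w$ has no mass in $0<r<R/2$, and $1-\Gamma\le\eps$ on $[R/2,R]$. With $m=\mu_w(\{0\})$ and $\psi=\psi(w)$,
\[
m\beta\sqrt\psi=b+O(\eps),\qquad G(w)=b\beta\sqrt\psi\,(1+O(\eps)).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the minimizer for $A=\{0\}\cup[R/2,R]$, and let $m$ be its mass at $0$. We prove the estimates for $\mu$ and then show that $\mu=\mu_w$.

The measures used in \eqref{upper} are carried by $A$. The one with mass $b/(\beta\sqrt\psi)<1$ at the origin gives $\cP(w,\mu,0)\le b\beta\sqrt\psi(1+O(\eps))$. The constant controls $\pm1$ and $\phi_0\ge|x|$ give $\Phi(R/2,x)\ge|x|+\frac12\int_{R/2}^R\alpha$. Since $\alpha\ge m$,
\[
\cP(w,\mu,0)\ge\frac1m\ln\big[2\cN(m\sqrt{R/2})\big]+\frac m2\beta^2\psi .
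\]
The first term, read as a limit if $m=0$, is at least $c\min\{\sqrt R,1/m\}$. As $\sqrt R\ge c\beta\sqrt p$, the upper bound forces $m\ge c/\beta$. The first term is then $(\ln2-O(\eps))/m$. The two bounds now say that $h=m\beta\sqrt\psi/b$ satisfies $h+1/h\le2+O(\eps)$. This gives the estimates of $m$ and of the minimum.

We claim that $f\le0$ on $[0,R/2]$. Put $z=m^2r$, so that $ps^{p-1}\le z\le2ps^{p-1}$. We treat three ranges of $z$.

(i) $z\le1/16$. Let $r\le R/4$ and $\ell=R/2-r$. Differentiating the reweighted Gaussian law started at $(r,x)$, we get
\[
\Phi''(r,x)=\ell^{-1}\operatorname{Cov}\big(\Phi'(R/2,X_{R/2}),X_{R/2}\big)\le m+\ell^{-1/2}\le2m .
\]
Thus $\Gamma\le4z$. This is at most $s/2$: use $z\le1/16$ if $s\ge1/2$, and $z\le2ps^{p-1}$ if $s\le1/2$. So $f<0$ for $0<z\le1/16$. Since $s\ge1/2$ for $z\ge1/32$, we have $f\le-1/(128m^2)$ at $z=1/16$.

(ii) $1/16\le z\le p^{2/3}$. Here $\Gamma-s\le1-s\le C(\ln p)/p$. So $f$ gains at most $Cp^{-1/3}(\ln p)/m^2$ and stays negative.

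(iii) $z\ge p^{2/3}$ and $r\le R/2$. By \eqref{growth}, the event $|X_r|\le mr/2$ has probability at most $2e^{C\sqrt p-z/8}$. Using \eqref{tail} on its complement, we get $1-\Gamma\le Ce^{-cz^2/p}$. This is smaller than $1-s$, which is at least $c/p$. So $f$ increases in this range. At $r=R/2$ the bound is $1-\Gamma\le\eps$, and it persists on $[R/2,R]$ because $\Gamma$ increases.

Since $m>0$, the criterion on $A$ gives $f\le f(0)=0$ on $A$. In particular $f(R/2)\le0$, and the claim follows. The criterion on $[0,R]$ now gives $\mu=\mu_w$.
\end{proof}

\begin{lemma}\label{Lw}
The equilibrium pairs are exactly the pairs $(w,\mu_w)$ with $w$ maximizing $G$ on $[0,1]$. For such a pair $1-w\le\eps$, $\bar w=w$, and $R$ is not a support point. At every support point $r$,
\begin{equation}\label{sumrule}
\E\Phi''(r,X_r)=\int_r^R\alpha s' .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ maximize $G$. By Lemma \ref{Lgap}, $G(w)\ge G(1)\ge b\beta(1-\eps)$. With $m=\beta_0/\beta$, \eqref{upper} gives $G(w)\le\beta(\ln K/\beta_0+\beta_0\psi/2)$. Since $\ln K<b\beta_0$, this forces $\psi\ge c$, and hence $w^{p-1}\ge c$. Now $m=b/\beta$ gives $G(w)\le\frac12b\beta(1+\psi+\eps)$. Therefore $1-\psi\le\eps$, and so $1-w\le\eps$.

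Regard $\alpha$ as a function of $y=R-r$. By Lemma \ref{Lgap}, for all $R$ near the maximizing value $R_0$, the minimizers lie in one compact class: the nonincreasing functions of $y$ with values in $[0,1]$ that are constant for $y>2R_0/3$. On this class
\[
2\,\partial_R\cP=\Phi''(0,0)-\int_0^R\alpha s'
\]
is jointly continuous. The minimizer is unique, so the envelope theorem applies, one-sidedly if $w=1$. We have $\Gamma=s$ at all support points below $R$. Using \eqref{chi} and integrating by parts,
\[
2\frac{dG}{dR}=\E\phi_0''(X_R)+\int_0^R\alpha(\Gamma-s)'=\E\phi_0''(X_R)+\big(1-\mu_w(\{R\})\big)(\Gamma(R)-w).
\]
If $R$ were a support point, we would have $w\le\Gamma(R)<1$ and $dG/dR>0$, which is impossible. Hence $2\,dG/dR=\bar w-w$. This vanishes if $w<1$. If $w=1$ it is nonnegative, and $\bar w\le1$. So $\bar w=w$ in both cases. The same integration by parts on $[r,R]$ gives \eqref{sumrule}.

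Since $\bar w=w$, the point $w$ lies in the range allowed in \eqref{parisi}. By \eqref{convex}, the infimum there equals $G(w)$, and $\mu_w$ is the only measure that attains it. At every other $w$ the infimum is at most $G(w)$. This identifies the equilibrium pairs.
\end{proof}

Every equilibrium measure thus has an atom of mass $m<1$ at the origin, with $m\beta=b+O(\eps)$, and a least positive support point $r_q=\xi'(q)\ge R/2$. It is 1RSB exactly when $r_q$ is its only positive support point. Introduce
\begin{equation}\label{kappa}
\Xi=\xi''(1)=\beta^2p(p-1),\qquad \kappa=\frac{\beta(p-1)\sqrt p}{2^{p+1}\sqrt{2\pi}} .
\end{equation}
We shall see that $\kappa$ is the inverse temperature on the scale of the transition. Note that $s'\ge1/\Xi$ on $[0,R]$.

\begin{lemma}\label{Lrange}
There are constants $0<\kappa_0<D_*<\kappa_1$ and $L>2\kappa_1+1$ with the following properties. Equilibrium measures are 1RSB if $\kappa\le\kappa_0$ and are not 1RSB if $\kappa\ge\kappa_1$. If $\kappa_0\le\kappa\le\kappa_1$ and $1-w\le\eps$, then $\mu_w$ is carried by $\{0\}\cup[R-L,R]$. For equilibrium pairs in this range, $r_q\ge\beta^2p-L$.
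\end{lemma}

\begin{proof}
On $[R/2,R]$ we have $\Gamma'\le1-\Gamma\le e^{-c_1p}$ for some $c_1\in(0,1)$. If $\beta\le e^{c_1p/4}$, then $\Gamma'<s'$ there, and \eqref{contact} allows only one positive support point.

Assume from now on that $\beta\ge e^{c_1p/4}$, so that $m\le\eps$. Suppose that $m\beta=b+O(\eps)$, that $\alpha=m$ on $[0,r)$, and that $1-s(r)\le\eps$. Then $m^2r/2=p\ln2+O(\eps)$ and $m^2(R-r)\le\eps$. Moreover
\[
\int e^{m|x|-x^2/2r}dx=2\sqrt{2\pi r}\,e^{m^2r/2}\cN(m\sqrt r)=\frac\Xi\kappa(1+O(\eps)).
\]
By \eqref{growth}, the density of $X_r$ is therefore
\begin{equation}\label{density}
\rho(x)=\frac\kappa\Xi\,e^{m|x|-x^2/2r}\,(1+O(\eps)),\qquad\text{uniformly in }x .
\end{equation}

Let $1-w\le\eps$. If $r_q=R$, the claim about the support of $\mu_w$ is trivial. Otherwise $1-q=1-\Gamma(r_q)\le\eps$, so \eqref{density} holds at $r_q$. Together with \eqref{tail} it gives
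\[
R-r_q\le\beta^2p-r_q\le\Xi(1-q)=\Xi\int\rho\,(1-\Phi'^2)\,dx\le C\kappa\big(1+\sqrt{R-r_q}\big).
\]
Hence $\Xi(1-q)\le C(\kappa+\kappa^2)$. This provides $L$ once $\kappa_1$ is chosen. For small $\kappa$ it also gives $\Gamma'\le1-q<s'$ on $[r_q,R]$, so equilibrium measures are 1RSB.

Finally, if an equilibrium measure is 1RSB, then $\Phi(r_q,\cdot)=\phi_D$ with $D=(R-r_q)/2$. We have $\phi_D''\ge c$ on $[-1,1]$ for all $D\ge0$, so \eqref{density} gives $\Xi\Gamma'(r_q)\ge c\kappa$. Since $\Xi s'(r_q)=1+O(\eps)$, \eqref{contact} bounds $\kappa$ by a constant.
\end{proof}

\subsection{Large $p$ solution. The Gardner temperature}

From now on $\kappa\in[\kappa_0,\kappa_1]$, so that $m$ and $1/\Xi$ are $O(\eps)$. Consider the measure with mass $m$ at $0$ and mass $1-m$ at $r$, and put $R=r+2D$. Its functional at $\lambda=0$ is
\[
\cP_1=\frac1m\ln\E e^{m\phi_D(B_r)}-\frac m2\int_0^rs-\frac12\int_r^Rs .
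\]
In the variables $(m,r,R)$ its partial derivatives are $\frac12f(r)$, $-\frac12(1-m)(\Gamma(r)-s(r))$ and $\frac12(\bar w-w)$. So a 1RSB equilibrium pair is a critical point of $\cP_1$. It also satisfies the stability condition $\Lambda\le1$, where $\Lambda=\Gamma'(r)/s'(r)$.

We use the coordinates $(\sigma,\eta,D)$ defined by $m\beta=\zeta=b+\sigma/p$ and $r=\beta^2p-\eta$. By Section 2.3, all 1RSB equilibrium pairs lie in a fixed bounded box in these coordinates.

\begin{lemma}\label{Lbranch}
In any sufficiently large fixed box, $\cP_1$ has exactly one critical point for large $p$. At this point $\sigma=O(\eps)$ and $D=\kappa+O(\eps)$. There is $\kappa_G=D_*+O(\eps)$ such that $\Lambda\le1$ there if and only if $\kappa\le\kappa_G$. If $w_1$ is its self-overlap and $\cP_1^*$ the critical value, then $w_1\le1$, and $G(w)<\cP_1^*$ for all $w\ne w_1$ with $\beta^2p-L\le\xi'(w)\le\beta^2p$.
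\end{lemma}

\begin{proof}
The function $\chi_D(x)=\phi_D(x)-|x|-D$ decays exponentially. A Gaussian integration gives the exact formula
\begin{gather*}
\cP_1=\frac1m\ln\big[2\cN(m\sqrt r)+2mV\big]+\frac m2\int_0^r(1-s)+\frac12\int_r^R(1-s),\\
V=\rho_0\int e^{m|x|-x^2/2r}\,\frac{e^{m\chi_D(x)}-1}{m}\,dx,\qquad \rho_0=\frac{e^{-m^2r/2}}{2\sqrt{2\pi r}} .
\end{gather*}
Put $\hat\kappa=\kappa e^{-b\sigma-\sigma^2/2p}$. Then $\Xi\rho_0=\hat\kappa+O(\eps)$ and $\partial_r\cN(m\sqrt r)=m\rho_0$. Also $\Xi(1-s(\beta^2p-u))=u+O(\eps)$ for bounded $u$. Hence
\begin{align}
\cP_1&=\beta\Big[\frac{\ln(2\cN(\zeta\sqrt p))}\zeta+\frac\zeta2\Big]+\frac1\Xi\Big[\eta D-D^2+\hat\kappa\Big(\int\chi_D\,dx-\eta\Big)+O(\eps)\Big],\label{expand}\\
\Lambda&=\hat\kappa I(D)+O(\eps).\notag
\end{align}
All these expressions are holomorphic in $(\sigma,\eta,D,\kappa)$ on a fixed complex neighbourhood of the box. The same estimates hold there, because $\operatorname{Re}(1/r)>0$ and $\chi_D$ still decays exponentially. By Cauchy's inequalities the derivatives of the error terms are also $O(\eps)$.

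The equations for a critical point become
\[
\sigma=O(\eps),\qquad D=\hat\kappa+O(\eps),\qquad \eta=2D-\hat\kappa\int\partial_D\chi_D\,dx+O(\eps).
\]
Substituting each equation into the next gives a fixed point equation whose right side has derivative $O(\eps)$ in $(\sigma,\eta,D)$. So there is exactly one solution. Along it $\Lambda=\kappa I(\kappa)+O(\eps)$, and this estimate can be differentiated in $\kappa$. By Lemma \ref{LI}, $\Lambda$ is strictly increasing and equals $1$ at a single point $\kappa_G=D_*+O(\eps)$. Also $w_1=\bar w\le1$.

For the last claim, fix $\sigma$ and move away from the critical point along the line $(\eta+u,\,D-\gamma u)$, where $\gamma>0$ is a small constant. Then $R$ changes by $-(1+2\gamma)u$. It covers $[\beta^2p-L,\beta^2p]$ with $u$ bounded and with the coordinate $D-\gamma u$ positive. By \eqref{expand},
\[
\Xi\,\frac{d^2\cP_1}{du^2}=-2\gamma+O(\gamma^2)+O(\eps)<0 .
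\]
Thus $G\le\cP_1<\cP_1^*$ for $u\ne0$.
\end{proof}

To show that this critical point is the equilibrium we need the limit $p\to\infty$ near the top of the overlap interval. Take a sequence with $p\to\infty$ and $\kappa\to\kappa_\infty$, along which $\beta^2p-R$ is bounded, $m\beta=b+O(\eps)$, and $\alpha=m$ for $y=R-r>L$. Along a subsequence, $\alpha$ converges in $L^1(0,L)$, as a function of $y$, to some $\alpha_\infty$. Let $\Phi_\infty$ solve \eqref{pde} with $\alpha_\infty$, and let $\E_x$ refer to the corresponding diffusion started from $x$ at $y=L$.

Let $Q$ be $1-\Phi'^2$ or a product of derivatives of $\Phi$ of orders $2$ to $4$, and let $Q_\infty$ be the same expression in $\Phi_\infty$. For $y\le L$ we have $|Q|\le Ce^{-c|x|}$. This follows from \eqref{tail}, from $\Phi''\le1-\Phi'^2$, and from interpolation with the bounded higher derivatives. Apply \eqref{density} at $y=L$ and use dominated convergence. Uniformly in $y\in[0,L]$,
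\begin{equation}\label{limit}
\Xi\,\E Q\longrightarrow\kappa_\infty\int\E_xQ_\infty\,dx=\kappa_\infty\int\varrho\,Q_\infty\,dx,\qquad \Xi s'\to1,\qquad\Xi s'',\ \Xi s'''\to0 .
\end{equation}
Here $\varrho=1$ at $y=L$, and $\varrho$ solves the forward equation
\[
\partial_r\varrho=\tfrac12\varrho''-\alpha_\infty\Phi_\infty'\varrho'-\alpha_\infty\Phi_\infty''\varrho .
\]
By the Feynman--Kac formula, $\varrho=1$ as long as $\alpha_\infty=0$, and $\varrho<1$ afterwards.

Consider the case $\alpha_\infty=\mathbf 1_{\{y<2D\}}$, and put $M(y)=\int\varrho\,\Phi_\infty''^2dx$. Then
\begin{equation}\label{Mmax}
M(y)<M(2D)=I(D)\qquad\text{for }y\ne2D .
\end{equation}
Indeed, for $y>2D$ we have $\varrho=1$ and $\Phi_\infty$ follows the heat flow, so $dM/dy=-\int\Phi_\infty'''^2<0$. For $y<2D$ we have $\Phi_\infty=\phi_{y/2}$, so $M(y)<I(y/2)\le I(D)$ by Lemma \ref{LI}.

\begin{proof}[Proof of \eqref{TG}, (a) and (b)]
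Define $T_G$ by $\kappa=\kappa_G$. Then \eqref{kappa} gives \eqref{TG}. By Lemma \ref{Lrange} it suffices to treat $\kappa\in[\kappa_0,\kappa_1]$. A 1RSB equilibrium pair must be the critical point of Lemma \ref{Lbranch} and must have $\Lambda\le1$. So $\kappa\le\kappa_G$, which proves (b).

Now take the critical point, with its positive atom at $r$. We claim that, for large $p$, the function $\Gamma'-s'$ has a strict maximum over $[R-L,R]$ at $r$. It suffices to check this along sequences with $\kappa\to\kappa_\infty$. Then $\alpha_\infty=\mathbf 1_{\{y<2D\}}$ with $D=\kappa_\infty$. Put $v=\phi_D''$. By \eqref{G12} and \eqref{limit}, in a small fixed neighbourhood of $r$, the function $\Xi(\Gamma''-s'')$ is close to
\[
D\int v'^2>0\quad\text{to the left of }r,\qquad D\int(v'^2-2v^3)<0\quad\text{to the right of }r .
\]
The second sign comes from Lemma \ref{LI}. Outside this neighbourhood the claim follows from \eqref{Mmax}.

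Let $\kappa\le\kappa_G$. The maximum is then at most $0$, so $\Gamma-s$ is strictly decreasing on $[R-L,R]$. Since $\Gamma(r)=s(r)$ and $f(r)=0$, the criterion holds on $A=\{0\}\cup[R-L,R]$. By Lemma \ref{Lrange}, $\mu_{w_1}$ is carried by $A$. Hence $\mu_{w_1}$ is our 1RSB measure, and $G(w_1)=\cP_1^*$. By Lemmas \ref{Lrange} and \ref{Lbranch}, $w_1$ is the only maximizer of $G$. This proves (a).
\end{proof}

\subsection{Large $p$ solution. The existence of full replica symmetry breaking}

We first show that near $T_G$ the whole positive part of the support is close to one point.

\begin{lemma}\label{Lshrink}
For any sequence of equilibrium pairs with $p\to\infty$ and $\kappa\to D_*$, the positive support points converge uniformly, in the variable $y$, to $2D_*$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\alpha\to\alpha_\infty$ and $\beta^2p-R\to\omega$. Let $\alpha_*=\mathbf 1_{\{y<2D_*\}}$. Write $\Gamma^x_\infty(y)$ and $\Gamma^x_*(y)$ for $\E_x\Phi'^2$ computed with $\alpha_\infty$ and $\alpha_*$. By \eqref{limit}, $\Xi(\Gamma-s)$ converges uniformly on $[0,L]$ to
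\[
g(y)=\omega+y-D_*\int(1-\Gamma^x_\infty(y))\,dx .
\]
Define $g_*$ by the same formula with $\Gamma_*^x$, choosing the additive constant so that $g_*(2D_*)=0$. By \eqref{Mmax}, $dg_*/dy=1-D_*M(y)>0$ for $y\ne2D_*$. Put $\Delta=\alpha_\infty-\alpha_*$. Then
\begin{equation}\label{three}
\int_0^L\Delta\,g_*\,dy\ge0,\qquad\int_0^L\Delta\,g\,dy\le0,\qquad\int_0^L\Delta\,dy=0 .
\end{equation}
The first relation holds pointwise. The second is the limit of the first-order optimality condition, tested against the measure with mass $m$ at $r=0$ and mass $1-m$ at $y=2D_*$. For the third, multiply \eqref{sumrule} at $r_q$ by $\Xi$. By \eqref{density} and $\int\Phi''dx=2$, the limit is $2D_*=\int\alpha_\infty\,dy$.

Suppose $\Delta\ne0$. Apply \eqref{convex} with $\lambda=0$ and starting point $x$ at $y=L$, in both directions between $\alpha_\infty$ and $\alpha_*$. Adding the two inequalities gives $\int\Delta\,(\Gamma^x_\infty-\Gamma^x_*)\,dy>0$ for every $x$. Integrating in $x$ and using $\int\Delta=0$, we get $\int\Delta\,(g-g_*)>0$. This contradicts \eqref{three}.

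So $\alpha_\infty=\alpha_*$, and $g$ is strictly increasing. By \eqref{contact}, every limit of positive support points is a zero of $g$. There is only one such zero, and it is $2D_*$ because $\alpha_\infty$ jumps there.
\end{proof}

As in \cite{Z2,Z3,Lop}, we exclude gaps in the support through the sign of a higher derivative of $\Gamma$. In our limit the field is distributed according to Lebesgue measure, and the sign follows from a sum of squares.

\begin{lemma}\label{Lsq}
For $v=\phi_D''$ and every real $a$,
\[
\int\big(v''^2-12avv'^2+6a^2v^4\big)=\int\Big(v''+\frac94av^2-\frac23\frac{v'^2}v\Big)^2+\frac{15}{16}a^2\int v^4>0 .
\]
\end{lemma}

\begin{proof}
Expand the square and use
\[
\int v^2v''=-2\int vv'^2,\qquad\int\frac{v'^2v''}v=\frac13\int\frac{v'^4}{v^2}.
\]
There are no boundary terms, since $|v'|\le2v$ and $v$ decays exponentially. The terms in $v'^4/v^2$ cancel. The coefficient of $a\int vv'^2$ is $-9-3=-12$, and $81/16+15/16=6$. For $a=0$ the left side is $\int v''^2>0$.
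\end{proof}

\begin{proof}[Proof of (c)]
Take any sequence of equilibrium pairs with $p\to\infty$ and $\kappa\to D_*$, and put $v=\phi_{D_*}''$. Suppose that the positive part of the support has a gap $(r_1,r_2)$, on which $\alpha=a\in[0,1]$. By Lemma \ref{Lshrink}, \eqref{G3} and \eqref{limit}, uniformly on the gap,
\[
\Xi(\Gamma'''-s''')=D_*\int\big(v''^2-12avv'^2+6a^2v^4\big)+o(1).
\]
By Lemma \ref{Lsq} the integral has a positive minimum over $a\in[0,1]$. So, far enough along the sequence, $\Gamma'-s'$ is strictly convex on the gap. By \eqref{contact} it is nonpositive at both ends, hence negative inside. This is impossible, because $\Gamma=s$ at both ends.

The sequence was arbitrary. Hence there is a fixed neighbourhood of $D_*$ such that, for $\kappa$ in it and all large $p$, the positive part of the support is an interval $[q,q']$. For $T<T_G$ we have $q<q'$ by (b), and $q'<w$ by Lemma \ref{Lw}.

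On this interval $\Gamma=s$, so \eqref{G12} gives
\[
\alpha=\frac{\E\Phi'''^2-s''}{2\,\E\Phi''^3}
\]
almost everywhere. The right side is continuous and $\alpha$ is monotone, so the formula holds throughout the interior, and there are no atoms there. By \eqref{limit} and Lemma \ref{Lshrink}, the right side tends uniformly to $x_*$ as $p\to\infty$ and $\kappa\to D_*$. Since $m\to0$, this gives the masses at the endpoints. Lemma \ref{LI} gives $x_*\le1/2$.
\end{proof}

The ratio that defines $x_*$ is the familiar breaking point of replica theory; see \cite{AC1,Rizzo}. Lemmas \ref{LI} and \ref{Lsq} show that, for large $p$, the conditions for a continuous transition to FRSB are met by every spin set.

\section{Spin one and higher spins}

For spin one, put $\cos\theta=e^{-D}/2$ and $U=\cosh x+\cos\theta$. Then $\phi_D''=\cos\theta/U+\sin^2\theta/U^2$. Starting from $\int dx/U=2\theta/\sin\theta$ and differentiating in $\cos\theta$, we find
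\[
I(D)=\frac13+\frac1{\sin^2\theta}-\frac{\theta\cos\theta}{\sin^3\theta}.
\]
The product $DI(D)$ is about $0.998$ at $D=0.92$ and about $1.010$ at $D=0.93$. Thus $D_*\approx0.922$, and
\begin{equation}\label{new}
\frac{kT_G}J\sim\frac{A}{\sqrt\pi}\,\frac{p^{3/2}}{2^p},\qquad A=\frac1{4D_*}=\frac{I(D_*)}4\approx0.271 .
\end{equation}

The constant in \eqref{old} equals $I(0)/8$, where $I(0)=\frac53-\frac{4\pi}{9\sqrt3}$. It differs from \eqref{new} by a numerical factor of two and by the argument of $I$. The argument is $0$ because the large $p$ calculation of \cite{ST} omits the term $DS^2$, with $D=[\xi'(w)-\xi'(q)]/2$, from the one-site Hamiltonian. Although $w-q$ is exponentially small, $\xi''$ is exponentially large at $T_G$, and Lemma \ref{Lbranch} shows that $D\to D_*$ there.

The same crystal field $D$ enters the quadrupolar order parameters of \cite{ST}. In a field $x$ the quadrupole $3S^2-2$ has mean $1-3\cos\theta/U$. Its variance under the field distribution \eqref{density} is the quadrupolar glass parameter. For $\kappa_0\le\kappa\le\kappa_G$ we obtain
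\[
q_1^Q-\langle Q\rangle^2=\frac{18\kappa}{\Xi}\,\frac{\cos^2\theta\,(\sin\theta-\theta\cos\theta)}{\sin^3\theta}\,(1+O(\eps)),\qquad\cos\theta=\tfrac12e^{-\kappa}.
\]
This confirms the positivity found in \cite{ST} and gives the size of the effect.

For spin $j$, formula \eqref{TG} holds with $\phi_D(x)=\ln\sum_{n=-j}^je^{nx/j+Dn^2/j^2}$. For Ising spins $I\equiv4/3$, so $D_*=3/4$, $x_*=1/2$ and $kT_G/J\sim p^{3/2}2^{-p}/(3\sqrt\pi)$. By Lemma \ref{LI}, every other spin set has $D_*>3/4$ and $x_*<1/2$. So at large $p$ its Gardner temperature is strictly below the Ising one, with the same dependence on $p$.

\section{Conclusions}

For every finite symmetric spin set and all large $p$, we have proved that the 1RSB phase ends at a single Gardner temperature and is followed by FRSB. The temperature is given by \eqref{TG}, and the spin set enters only through the root of $DI(D)=1$. The intermediate spin values are rare near $T_G$, but they change its leading constant.

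The theorem has three limitations. The threshold $p_0$ is not explicit. Below $(1-\delta)T_G$ we exclude the replica symmetric and 1RSB solutions but do not prove FRSB; for Ising spins this is done in \cite{Z2}. Finally, the statements concern the optimizers in \eqref{parisi}, and we rely on \cite{Pan} to identify that formula with the free energy only for even $p$.

\end{document}
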